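# A short proof of the vanishing aspect ratio limit for a fourth-order MEMS model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laurençot and Walker proved that solutions of the free boundary MEMS model with bending converge to solutions of the small aspect ratio model as the aspect ratio $\varepsilon$ tends to zero. We give a short proof of their stationary, hyperbolic and parabolic theorems. One linear energy estimate shows that the electrostatic force is Lipschitz in the deflection, uniformly in $\varepsilon$, and lies within $O(\varepsilon)$ of its formal limit. The limit is therefore a regular perturbation problem. The proof also gives convergence in stronger norms, and the rate $O(\varepsilon)$ for the evolution problems.

## 1. Introduction

### The model

Let $I=(-1,1)$, $\beta>0$ and $\tau,a,\gamma\ge0$. An unmarked norm $\|\cdot\|$ is an $L^2$ norm. For $s\ge2$ and $\kappa\in(0,1)$, put
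$$
H^s_D=\{v\in H^s(I): v(\pm1)=v'(\pm1)=0\},
$$
$$
S^s(\kappa)=\{v\in H^s_D: v>-1+\kappa,\ \|v\|_{H^s}<1/\kappa\}.
$$
For a deflection $v\in H^2_D$ with $v>-1$, let
$$
\Omega(v)=\{(x,z):x\in I,\ -1<z<v(x)\},\qquad b_v(x,z)=\frac{1+z}{1+v(x)}.
$$
The potential $\psi=\psi_{\varepsilon,v}\in b_v+H^1_0(\Omega(v))$ is the weak solution of $\varepsilon^2\psi_{xx}+\psi_{zz}=0$. The electrostatic force and its formal limit are
$$
g_\varepsilon(v)(x)=(\varepsilon^2\psi_x^2+\psi_z^2)(x,v(x)),\qquad g_0(v)=(1+v)^{-2}.
$$
We shall see that $\psi\in H^2(\Omega(v))$, so this trace exists. The plate equation is
$$
\gamma^2u_{tt}+u_t+\beta u_{xxxx}-(\tau+a\|u_x\|^2)u_{xx}=-\lambda g_\varepsilon(u),
\qquad u=u_x=0\ \text{ at }x=\pm1. \tag{1}
$$
For $\varepsilon>0$ this is the free boundary model, and for $\varepsilon=0$ it is the small aspect ratio model. We measure convergence of potentials by
$$
d_\varepsilon(v,\tilde v)=\|\psi_{\varepsilon,v}-b_{\tilde v}\|_{L^2(\Omega(v))}+\|\partial_z(\psi_{\varepsilon,v}-b_{\tilde v})\|_{H^1(\Omega(v))}.
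$$

### The theorems

The mechanical and electrostatic energies are
$$
\mathcal E_m(v)=\frac\beta2\|v''\|^2+\frac\tau2\|v'\|^2+\frac a4\|v'\|^4,
$$
$$
\mathcal E_\varepsilon(v)=\int_{\Omega(v)}(\varepsilon^2\psi_x^2+\psi_z^2),\qquad
\mathcal E_0(v)=\int_I\frac{dx}{1+v}.
$$
Fix $\varrho>2$. For $\varepsilon\ge0$, let
$$
\mathcal M_\varepsilon=\{v\in H^2_D: -1<v\le0,\ v\text{ even},\ \mathcal E_\varepsilon(v)=\varrho\}.
$$

**Theorem 1 (stationary case).** *For $\varepsilon\in(0,1)$, let $u_\varepsilon\in H^4_D$ minimize $\mathcal E_m$ on $\mathcal M_\varepsilon$ and be a stationary solution of (1) with $\lambda=\lambda_\varepsilon>0$. Every sequence $\varepsilon\to0$ has a subsequence along which*
$$
\lambda_\varepsilon\to\lambda_0>0,\qquad u_\varepsilon\to u_0\ \text{ in }H^4(I),\qquad d_\varepsilon(u_\varepsilon,u_0)\to0 .
$$
*The limit $u_0$ belongs to $\mathcal M_0$ and to some $S^4(\kappa_0)$. It minimizes $\mathcal E_m$ on $\mathcal M_0$, and it is a stationary solution of (1) with $\varepsilon=0$ and $\lambda=\lambda_0$.*

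Such pairs $(u_\varepsilon,\lambda_\varepsilon)$ were constructed in [6], and they are the solutions considered in [1]. Our proof uses only the properties listed in the theorem.

**Theorem 2 (evolution).** *Let $\lambda>0$, $\kappa\in(0,1)$ and $u^0\in S^{2+2\alpha}(\kappa)$. Assume one of the following:*

- **(H)** *$\gamma>0$, $0<2\alpha<1/2$, and $(u^0,u^1)\in H_D^{4+2\alpha}\times H_D^{2+2\alpha}$;*
- **(P)** *$\gamma=0$ and $0<2\alpha<2$.*

*For each $\varepsilon\in[0,1)$, equation (1) has a unique maximal solution $u_\varepsilon$ with $u_\varepsilon(0)=u^0$ and, in case (H), $\partial_tu_\varepsilon(0)=u^1$. There are $T,C>0$ and $\kappa_0\in(0,1)$, independent of $\varepsilon$, such that its existence time exceeds $T$ and, for $0\le t\le T$ and $0<\varepsilon<1$,*
$$
u_\varepsilon(t),u_0(t)\in S^{2+2\alpha}(\kappa_0),\qquad
\|u_\varepsilon(t)-u_0(t)\|_{H^{2+2\alpha}}+d_\varepsilon(u_\varepsilon(t),u_0(t))\le C\varepsilon .
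$$
*In case (H), also $\|\partial_tu_\varepsilon(t)-\partial_tu_0(t)\|_{H^{2\alpha}}\le C\varepsilon$.*

*All these solutions, including $u_0$, are strong. In case (H),*
$$
u_\varepsilon\in W^{2,1}(0,T;H^{2\alpha})\cap C^1([0,T];H^{2\alpha})\cap C([0,T];H_D^{2+2\alpha})\cap L^1(0,T;H_D^{4+2\alpha}).
$$
*In case (P),*
$$
u_\varepsilon\in C([0,T];H_D^{2+2\alpha})\cap C^1((0,T];L^2)\cap C((0,T];H^4_D),
$$
*and $u_\varepsilon\in C^1([0,T];L^2)$ if and only if $u^0\in H^4_D$.*

Uniqueness holds in the class of mild solutions, defined in Section 4.

### Previous results and what is new

For the second-order model ($\beta=a=0$), the limit was justified in [2] in the stationary case and in [3] in the parabolic case. For $\beta>0$ it is due to Laurençot and Walker [1, Theorems 1.2–1.4]; see also the survey [7]. I know of no other proof of these fourth-order results.

In [1], the stationary convergence is stated in $H^1$. The evolutionary convergence is stated for exponents $\alpha'<\alpha$, without a rate, and with $a=0$ in case (P). Theorems 1 and 2 contain those results, with one necessary correction. Theorem 1.4 of [1] states that $u_0\in C^1([0,T];L^2)$ in case (P). At $t=0$ this holds exactly when $u^0\in H^4_D$.

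The proof in [1] tests the flattened equation, in non-divergence form, with a second *vertical* derivative. This produces a boundary term quadratic in the unknown normal derivative. That term is controlled by fractional duality, trace interpolation and a nonlinear absorption argument. The proof also imports:

- elliptic regularity, integral identities and an approximation argument from [6];
- continuity of the electrostatic energy and a lower bound on the gap from [6];
- well-posedness, and nonexistence of steady states at large voltage, from [4];
- uniqueness for the limit equation from [5], which is combined with compactness in time.

We keep the divergence form and test with a second *horizontal* derivative. All boundary terms then vanish. We read the force from the vertical flux, whose vertical derivative is given by the equation itself. None of the results in the list above is needed. The outcome is the following estimate.

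**Proposition 3.** *Let $\kappa\in(0,1)$ and $0\le\sigma<1/2$. For $\varepsilon\in(0,1)$ and $v,\tilde v\in S^2(\kappa)$, we have $\psi_{\varepsilon,v}\in H^2(\Omega(v))$ and*
$$
\|g_\varepsilon(v)-g_0(v)\|_{H^\sigma}\le C\varepsilon,\qquad
\|g_\varepsilon(v)-g_\varepsilon(\tilde v)\|_{H^\sigma}\le C\|v-\tilde v\|_{H^2}, \tag{2}
$$
$$
d_\varepsilon(v,\tilde v)\le C(\varepsilon+\|v-\tilde v\|_{H^1}), \tag{3}
$$
*where $C$ depends only on $\kappa$ and $\sigma$.*

The corresponding auxiliary estimate [1, Proposition 2.1] bounds the force error by a power of $\varepsilon$ with exponent below $1/3$. It also allows $v\in H^s$ with $3/2<s<2$. We do not treat that range, since the deflections in all three convergence theorems are bounded in $H^2$.

**Credit.** The change of variables is that of [2, 3], and Lipschitz continuity of the force for fixed $\varepsilon$ appears in [3]. Estimating tangential derivatives first is the classical method of Nirenberg. Its use on a flattened strip, uniformly in the aspect ratio, is familiar from water waves [8]. Galerkin approximation by eigenfunctions is also classical. In Section 3, the energy bounds and the multiplier identity appear in [6], and the comparison along rays appears in [1]. We reprove them.

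### Standard facts

Besides elementary Sobolev and Hilbert space theory, we use the following facts. None involves $\varepsilon$ or the free boundary.

**(F1)** The trace on a side of a rectangle is bounded from $H^1$ to $H^{1/2}$. On $I$, multiplication is bounded $H^1\times H^s\to H^s$ for $0\le s\le1$, and $H^{1/2}\times H^{1/2}\to H^\sigma$ for $0\le\sigma<1/2$ [9].

**(F2)** The operator $B=\beta\partial_x^4-\tau\partial_x^2$ with domain $H^4_D$ is self-adjoint and positive definite on $L^2(I)$. The domain of $B^{s/4}$ is $H^s(I)$ for $0\le s<1/2$ and $H^s_D$ for $2\le s<9/2$. For $s\le4$ this is interpolation [10]. For $4<s<9/2$, note that $v\in H^4_D$ satisfies $Bv\in H^{s-4}$ exactly when $v\in H^s$.

**(F3)** Let $L$ generate a $C_0$-semigroup on a Hilbert space, and let the initial value lie in the domain of $L$.

- (a) If $N$ is Lipschitz, the mild solution of $U'=LU+N(U)$ is strong, with $U'$ and $LU$ integrable on $(0,T)$ [11, Theorem 6.1.6].
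- (b) If the semigroup is analytic and $f$ is Hölder continuous on $[0,T]$, the mild solution of $U'=LU+f$ has $U'$ and $LU$ continuous on $[0,T]$ [11, Theorem 4.3.5].

## 2. The force estimate

Throughout this section, $v\in S^2(\kappa)$ and $\varepsilon\in(0,1)$. Constants depend only on $\kappa$ and $\sigma$.

### Flattening

On $R=I\times(0,1)$, set
$$
h=1+v,\qquad p=\varepsilon\eta v',\qquad D=(\varepsilon\partial_x,\partial_\eta),\qquad
\psi(x,-1+\eta h(x))=\eta+\Phi(x,\eta).
$$
The change of variables is uniformly bi-Lipschitz, and $\Phi\in H^1_0(R)$. At corresponding points,
$$
\psi-b_v=\Phi,\qquad \psi_z=\frac{1+\Phi_\eta}{h},\qquad \psi_x=\Phi_x-\eta v'\psi_z. \tag{4}
$$
Dirichlet's principle becomes
$$
\mathcal E_\varepsilon(v)=\min_{\phi\in\eta+H^1_0(R)}\int_R AD\phi\cdot D\phi,\qquad
A=\begin{pmatrix}h&-p\\-p&(1+p^2)/h\end{pmatrix}, \tag{5}
$$
with minimizer $\phi=\eta+\Phi$. The matrix $A$ is bounded, positive definite and has determinant $1$. It is therefore uniformly positive definite.

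We have $AD\eta=(0,1/h)+F$, where $F=(-p,p^2/h)$. Since $D\cdot(0,1/h)=0$, the Euler–Lagrange equation of (5) is
$$
D\cdot(AD\Phi+F)=0. \tag{6}
$$
The clamped boundary conditions give
$$
A=\mathrm{Id},\qquad F=0\qquad\text{at }x=\pm1. \tag{7}
$$

Let $X=H^1(I;L^2(0,1))$, with norm $\|f\|_X=\|f\|+\|f_x\|$. We use the same notation for vector fields. The fundamental theorem of calculus gives
$$
\sup_x\|f(x,\cdot)\|_{L^2(0,1)}^2\le2\|f\|\,\|f\|_X.
$$
Hence, for a function $q$ of $x$ alone,
$$
\|qf\|\le\sqrt2\,\|q\|_{L^2(I)}\|f\|^{1/2}\|f\|_X^{1/2}. \tag{8}
$$
The entries of $A$ and $F/\varepsilon$ are polynomials in $\eta$ of degree at most two. Their coefficients are bounded in $H^1(I)$ and are Lipschitz functions of $v\in S^2(\kappa)$ with values in $H^1(I)$, uniformly in $\varepsilon$. Thus (8) yields
$$
\|A_xf\|\le C\|f\|^{1/2}\|f\|_X^{1/2},\qquad \|Af\|_X\le C\|f\|_X,\qquad \|F\|_X\le C\varepsilon. \tag{9}
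$$

### The energy estimate

**Lemma 4.** *Let $G\in X$ be a vector field vanishing at $x=\pm1$. Let $w\in H^1_0(R)$ be the weak solution of $D\cdot J=0$, where $J=(J_1,J_2)=ADw+G$. Then*
$$
\|Dw\|_X+\|J_2\|_{H^1(R)}\le C\|G\|_X .
$$

*Proof.* Let $V_n$ be the span of
$$
\sin\frac{k\pi(x+1)}2\,\sin(l\pi\eta),\qquad 1\le k,l\le n.
$$
Define the Galerkin approximation $w_n\in V_n$ by
$$
\int_R(ADw_n+G)\cdot D\zeta=0\qquad\text{for all }\zeta\in V_n .
$$
The union of the $V_n$ is dense in $H^1_0(R)$, so $w_n\to w$ in $H^1_0(R)$. Taking $\zeta=w_n$ gives $\|Dw_n\|\le C\|G\|$.

Now take $\zeta=\partial_x^2w_n\in V_n$ and integrate by parts once in $x$. By (7), the boundary integrand at $x=\pm1$ is
$$
\varepsilon^2\,\partial_xw_n\,\partial_x^2w_n+\partial_\eta w_n\,\partial_x\partial_\eta w_n .
$$
It vanishes, because $\partial_x^2w_n=\partial_\eta w_n=0$ there. Therefore
$$
\int_R A\,\partial_xDw_n\cdot\partial_xDw_n=-\int_R(A_xDw_n+G_x)\cdot\partial_xDw_n .
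$$
It follows that $\|\partial_xDw_n\|\le C(\|A_xDw_n\|+\|G_x\|)$. With (9) and the first estimate, this gives
$$
\|Dw_n\|_X\le C\|G\|^{1/2}\|Dw_n\|_X^{1/2}+C\|G\|_X .
$$
By Young's inequality, $\|Dw_n\|_X\le C\|G\|_X$. Weak lower semicontinuity gives the same bound for $Dw$.

By (9), $\|J\|_X\le C\|G\|_X$. The remaining derivative of $J_2$ is given by the equation: $\partial_\eta J_2=-\varepsilon\partial_xJ_1$. ∎

### Proof of Proposition 3

Apply Lemma 4 to (6). With $J=AD\Phi+F$ and $j=J_2(\cdot,1)$, we obtain
$$
\|D\Phi\|_X+\|J_2\|_{H^1(R)}+\|j\|_{H^{1/2}(I)}\le C\varepsilon. \tag{10}
$$

*The potential.* The definition of $J_2$ can be rewritten as
$$
(1+p^2)\frac{\Phi_\eta}{h}=J_2+p\,\varepsilon\Phi_x-\frac{p^2}{h}. \tag{11}
$$
By (10), $\|\varepsilon\Phi_x\|_{H^1(R)}\le C\varepsilon$. The functions $p$, $h^{\pm1}$ and $(1+p^2)^{-1}$ are bounded, as are their $\eta$-derivatives. Their $x$-derivatives are bounded by $C(1+|v''|)$. By (8), they are uniformly bounded multipliers on $H^1(R)$.

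Hence (11) gives $\|\Phi_\eta/h\|_{H^1(R)}\le C\varepsilon$. In particular $\Phi\in H^2(R)$, and (4) shows that $\psi\in H^2(\Omega(v))$. Since also $\|\Phi\|\le\|\Phi_\eta\|\le C\varepsilon$, (4) gives $d_\varepsilon(v,v)\le C\varepsilon$. Estimate (3) follows because
$$
b_v-b_{\tilde v}=(1+z)\Big(\frac1{1+v}-\frac1{1+\tilde v}\Big).
$$

*The force.* On $\eta=1$ we have $\Phi=0$, and so $\Phi_x=0$. There, (4) and (11) give
$$
\psi_x=-v'\psi_z,\qquad (1+\varepsilon^2v'^2)\psi_z=h^{-1}+j.
$$
Consequently
$$
g_\varepsilon(v)=\frac{(h^{-1}+j)^2}{1+\varepsilon^2v'^2}. \tag{12}
$$
The first estimate in (2) follows from (10), (12) and (F1).

For the second, mark the objects belonging to $\tilde v$ with tildes. Then
$$
J-\tilde J=AD(\Phi-\tilde\Phi)+G,\qquad G=(A-\tilde A)D\tilde\Phi+F-\tilde F .
$$
By (7), $G$ vanishes at $x=\pm1$. By (8), (10) and the Lipschitz dependence of the coefficients, $\|G\|_X\le C\|v-\tilde v\|_{H^2}$. Lemma 4 gives
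$$
\|D(\Phi-\tilde\Phi)\|_X+\|j-\tilde j\|_{H^{1/2}}\le C\|v-\tilde v\|_{H^2}. \tag{13}
$$
The second estimate in (2) now follows from (12) and (F1). ∎

## 3. Proof of Theorem 1

*The electrostatic energy.* We have $A\xi\cdot\xi=((h\xi_1-p\xi_2)^2+\xi_2^2)/h\ge\xi_2^2/h$. Every competitor in (5) satisfies $\int_0^1\phi_\eta\,d\eta=1$ for almost every $x$. The Cauchy–Schwarz inequality and the competitor $\phi=\eta$ therefore give
$$
\mathcal E_0(v)\le\mathcal E_\varepsilon(v)\le\mathcal E_0(v)+\frac{\varepsilon^2}3\int_I\frac{v'^2}{1+v}. \tag{14}
$$
By (5) and (13), $\mathcal E_\varepsilon$ is continuous on every $S^2(\kappa)$.

*Uniform bounds.* As $r$ runs through $[0,1)$, the quantity $\mathcal E_0(-r(1-x^2)^2)$ increases continuously from $2$ to $\infty$. So $\mathcal M_0$ is nonempty.

For any $v\in\mathcal M_0$, (14) gives $\mathcal E_\varepsilon(0)=2<\varrho\le\mathcal E_\varepsilon(v)$. Hence $rv\in\mathcal M_\varepsilon$ for some $r\in(0,1]$, and
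$$
\mathcal E_m(u_\varepsilon)\le\mathcal E_m(rv)\le\mathcal E_m(v). \tag{15}
$$
Thus $(u_\varepsilon)$ is bounded in $H^2_D$. Moreover,
$$
|\log(1+u_\varepsilon(x))|\le\int_I\frac{|u_\varepsilon'|}{1+u_\varepsilon}\le\|u_\varepsilon'\|_\infty\,\mathcal E_0(u_\varepsilon)\le C\varrho .
$$
So all $u_\varepsilon$ lie in a single set $S^2(\kappa)$.

*The limit.* Along a subsequence, $u_\varepsilon\to u_0$ weakly in $H^2$ and strongly in $C^1([-1,1])$. The limit is even, nonpositive and lies in $S^2(\kappa/2)$. By (14), $\mathcal E_0(u_0)=\varrho$. Hence $u_0\in\mathcal M_0$ and $u_0\ne0$. By (15) and weak lower semicontinuity, $u_0$ minimizes $\mathcal E_m$ on $\mathcal M_0$. Proposition 3 gives
$$
g_\varepsilon(u_\varepsilon)\to g_0(u_0)\ \text{ in }L^2(I),\qquad d_\varepsilon(u_\varepsilon,u_0)\to0.
$$

*The equation.* Multiply
$$
\beta u_\varepsilon''''=(\tau+a\|u_\varepsilon'\|^2)u_\varepsilon''-\lambda_\varepsilon g_\varepsilon(u_\varepsilon) \tag{16}
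$$
by $u_\varepsilon$ and integrate:
$$
\beta\|u_\varepsilon''\|^2+\tau\|u_\varepsilon'\|^2+a\|u_\varepsilon'\|^4=\lambda_\varepsilon\int_I|u_\varepsilon|\,g_\varepsilon(u_\varepsilon).
$$
The left side is bounded, and its lower limit is at least $\beta\|u_0''\|^2>0$. The integral on the right tends to $\int_I|u_0|g_0(u_0)>0$. So, along a further subsequence, $\lambda_\varepsilon\to\lambda_0\in(0,\infty)$.

By (16), the subsequence is bounded in $H^4$, and hence converges strongly in $H^2$. The right side of (16) then converges in $L^2$. Thus $u_\varepsilon\to u_0$ in $H^4$, and $u_0$ solves the limit equation. Finally, $u_0\in S^4(\kappa_0)$ for small $\kappa_0$. ∎

## 4. Proof of Theorem 2

### The integral equation

Put $f_\varepsilon(u)=a\|u'\|^2u''-\lambda g_\varepsilon(u)$. Using (F2), we write (1) as $U'=LU+N_\varepsilon(U)$. The state $U$ lies in a Hilbert space $E$, and $N_\varepsilon$ takes values in a space $Y$.

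In case (H), take $U=(u,u_t)$, $E=Y=H_D^{2+2\alpha}\times H^{2\alpha}$, $\theta=0$, and
$$
L(u,w)=\big(w,-\gamma^{-2}(Bu+w)\big),\qquad N_\varepsilon(U)=\big(0,\gamma^{-2}f_\varepsilon(u)\big).
$$
The domain of $L$ is $H_D^{4+2\alpha}\times H_D^{2+2\alpha}$. Give $E$ the squared norm $\|B^{(1+\alpha)/2}u\|^2+\gamma^2\|B^{\alpha/2}w\|^2$. Then $L$ is a skew-adjoint operator plus a bounded dissipative one, so it generates a contraction semigroup.

In case (P), take $U=u$, $L=-B$, $N_\varepsilon=f_\varepsilon$, $Y=L^2(I)$ and $\theta=(1+\alpha)/2<1$. Let $E=H_D^{2+2\alpha}$, with norm $\|B^\theta u\|$.

In both cases, using the spectral theorem in case (P),
$$
\|e^{tL}\|_{E\to E}\le1,\qquad \|e^{tL}\|_{Y\to E}\le Ct^{-\theta}. \tag{17}
$$
We call $u$ the deflection of the state $U$. Apply (2) with $\sigma=2\alpha$ in case (H) and $\sigma=0$ in case (P). On the states whose deflections lie in any fixed $S^{2+2\alpha}(\kappa')$, the maps $N_\varepsilon$ are then bounded and Lipschitz from $E$ to $Y$, uniformly in $\varepsilon\in[0,1)$, and
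$$
\|N_\varepsilon(U)-N_0(U)\|_Y\le C\varepsilon. \tag{18}
$$

Let $U^0$ be the initial state. As in [1, Section 4], a mild solution is a continuous $E$-valued function with $u>-1$ that satisfies
$$
U(t)=(\Lambda_\varepsilon U)(t):=e^{tL}U^0+\int_0^te^{(t-s)L}N_\varepsilon(U(s))\,ds .
$$

### Existence and convergence

Write $\|\cdot\|_T$ for the norm of $C([0,T];E)$. Choose $\delta>0$ so that $\|U\|_E\le\delta$ implies $\|u\|_\infty\le\kappa/4$. Take $T$ small enough that the deflection of $e^{tL}U^0$ stays within $\kappa/4$ of $u^0$ in the supremum norm for $0\le t\le T$. Let
$$
Z=\{U\in C([0,T];E):\|U-e^{\,\cdot\,L}U^0\|_T\le\delta\}.
$$
For $U\in Z$ we have $u(t)>-1+\kappa/2$ and $\|U(t)\|_E\le\|U^0\|_E+\delta$. So all these deflections lie in one set $S^{2+2\alpha}(\kappa_0)$, with $\kappa_0$ independent of $T$ and $\varepsilon$.

By (17), for $U,\tilde U\in Z$ and $\varepsilon\in[0,1)$,
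$$
\|\Lambda_\varepsilon U-e^{\,\cdot\,L}U^0\|_T\le CT^{1-\theta},\qquad
\|\Lambda_\varepsilon U-\Lambda_\varepsilon\tilde U\|_T\le CT^{1-\theta}\|U-\tilde U\|_T .
$$
Decrease $T$ so that $CT^{1-\theta}\le\min\{\delta,1/2\}$. Then every $\Lambda_\varepsilon$ is a $\tfrac12$-contraction of $Z$ and has a fixed point $U_\varepsilon$. By (18),
$$
\|U_\varepsilon-U_0\|_T\le\|\Lambda_\varepsilon U_\varepsilon-\Lambda_\varepsilon U_0\|_T+\|\Lambda_\varepsilon U_0-\Lambda_0U_0\|_T\le\tfrac12\|U_\varepsilon-U_0\|_T+C\varepsilon .
$$
Hence $\|U_\varepsilon-U_0\|_T\le2C\varepsilon$. Together with (3), this gives all the asserted error estimates.

Any two mild solutions on a compact time interval have deflections in a common set $S^{2+2\alpha}(\kappa')$. If they have the same data, the same Lipschitz estimate on successive short intervals shows that they coincide. So the maximal solution is unique and extends $U_\varepsilon$. After halving $T$, its existence time strictly exceeds $T$.

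### Regularity in time

In case (H), the closure of the set of states with $u\in S^{2+2\alpha}(\kappa_0)$ is convex. Composing $N_\varepsilon$ with the nearest-point projection onto it gives a globally Lipschitz map and does not change the equation for $U_\varepsilon$. Since $U^0$ lies in the domain of $L$, (F3)(a) gives the stated regularity.

In case (P), write $u=u_\varepsilon$. The integral equation started at time $t$ and the spectral theorem give
$$
\|B^{1/2}(u(t+r)-u(t))\|\le r^{\alpha/2}\|B^\theta u(t)\|+Cr^{1/2}\qquad(0\le t\le t+r\le T).
$$
So $u$ is Hölder continuous in $H^2$. By (2), $f_\varepsilon(u)$ is Hölder continuous in $L^2$. Applying (F3)(b) with zero initial value, we obtain
$$
u-e^{-tB}u^0\in C^1([0,T];L^2)\cap C([0,T];H^4_D).
$$
The function $e^{-tB}u^0$ is smooth with values in $H^4_D$ for $t>0$. It is $C^1$ in $L^2$ up to $t=0$ exactly when $u^0$ lies in the domain $H^4_D$ of $B$. This completes the proof. ∎

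### Two complements

The proof also gives the two remarks that follow the evolution theorems in [1].

1. *The time $T$ depends on the initial data only through $\kappa$ and a bound for $\|U^0\|_E$.* The deflection $\bar u(t)$ of $e^{tL}U^0$ satisfies $\|\bar u(t)\|_{H^1}\le C\|U^0\|_E$ and, for $t\le1$, $\|\bar u(t)-u^0\|\le Ct^{1/2}\|U^0\|_E$. Hence $\|\bar u(t)-u^0\|_\infty\le Ct^{1/4}\|U^0\|_E$, which quantifies the first choice of $T$.

2. *If $\lambda$, $a$ and $\|U^0\|_E$ are small, the estimates hold for all $t\ge0$.* The second bound in (17) holds with an extra factor $e^{-\omega t}$ for some $\omega>0$. This follows from the spectral theorem in case (P), and is the exponential decay of the linear damped equation [12] in case (H). The bound and the Lipschitz constant of $N_\varepsilon$ are $O(\lambda+a)$. So the same contraction works on bounded continuous functions on $[0,\infty)$.
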